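\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}

\title{Maximal Gaps between Monotone and General Arithmetic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polynomial factors, the largest monotone complexity that a multilinear polynomial in $\VP$ can have. There is such a polynomial on $n$ variables, computed by a depth-three formula of polynomial size, whose monotone circuits need size $2^n/\poly(n)$. Brute force gives size $O(2^n)$. Earlier separations gave $2^{cn}$ for a small constant $c$, by counting balanced products, and that method cannot pass the square root of the brute-force bound.

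The phenomenon is universal. Take any polynomial with $m$ monomials and $0$-$1$ coefficients, of any degree. Its nonzero coefficients can be moved by at most $\eps$ so that its monotone complexity becomes at least $m/\poly(\log m,1/\eps)$, while its general complexity grows only by a factor $\poly(\log m,1/\eps)$. For multilinear polynomials we obtain a similar bound that depends only on the set of monomials.

We also answer a question of Chattopadhyay, Datta, Ghosal and Mukhopadhyay about Hrube\v{s}' program of $\eps$-sensitive lower bounds. We give a polynomial $f$ with coefficients in $[0,1]$ and a set-multilinear formula of polynomial size and depth five, such that $F\pm\eps f$ has monotone complexity $2^{\Theta(n\log n/\log(n/\eps))}$, up to polynomial factors, for every $\eps\in(0,1]$. Here $F$ is the full set-multilinear polynomial. This trade-off is the largest possible for constant-depth set-multilinear circuits with polynomially bounded cancellation at each gate.
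\end{abstract}

\section{Introduction}

How much can subtraction save in the computation of a polynomial with nonnegative coefficients? Valiant \cite{Val80} showed that the saving can be exponential, and Jerrum and Snir \cite{JS82} showed the same with the spanning tree polynomial. Chattopadhyay, Datta, Ghosal and Mukhopadhyay \cite{CDGM22} raised two sharper questions. We take up both.

The first is whether a polynomial in $\VP$ can force monotone circuits to work one monomial at a time. As an answer, they proved a $2^{\Omega(n)}$ lower bound for the $n$-variate spanning tree polynomial of an expander. Bounds of this form were later proved for a polynomial with small depth-three circuits \cite{CFMSY26}, and for one with a linear-size circuit that uses a single subtraction \cite{DNNF26}. These bounds are a small power of the number of monomials, so they leave room for monotone circuits to beat brute force by an exponential factor. The method is responsible for this. It counts the terms needed to write the polynomial as a sum of balanced products, and $2^{\lfloor n/2\rfloor}$ terms suffice for every multilinear polynomial. Gashkov and Sergeev \cite{GS12}, extending an argument of Schnorr \cite{Sch76}, did reach $2^{(1-o(1))n}$, but for polynomials that are not known to have small general circuits.

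We show that the answer is yes in the literal sense. There are polynomials with small depth-three formulas for which brute force is optimal up to a polynomial factor. Polynomials with this kind of gap exist in every degree, and there is one near every easy polynomial with $0$-$1$ coefficients.

The second question comes from the work of Hrube\v{s} \cite{Hru20}. If $f$ has a small set-multilinear circuit and $F$ is the full set-multilinear polynomial, then $F\pm\eps f$ has a small monotone circuit for all sufficiently small $\eps>0$. Monotone lower bounds for such perturbations are called \emph{$\eps$-sensitive}. Exponential bounds with exponentially small $\eps$ were obtained from discrepancy in \cite{CDM21,CDGM22,CGM22}; see \cite{Part26} for the analogue in proof complexity. The recent separation of $\VP$ from $\VNP$ \cite{Cla26,OAI26} (see also \cite{Raz26}) yields superpolynomial bounds for every $\eps$ when $f$ is the permanent. It does not tell us how small $\eps$ has to be before a monotone bound says anything about $f$. In particular, \cite{CDGM22} ask whether a polynomial that \emph{has} small set-multilinear circuits can have large $\eps$-sensitive complexity. We show that it can, and we determine the complexity of our example at every value of $\eps$.

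\subsection*{Details of Our Results}

Write $C(f)$ and $C_+(f)$ for the general and the monotone circuit size of $f$ over the reals, and $\mon(f)$ for its set of monomials. A \emph{sign change} of $g(x_1,\dots,x_n)$ is a polynomial of the form $g(\pm x_1,\dots,\pm x_n)$. A short linear combination of sign changes of $g$ is almost as easy as $g$ for circuits, branching programs and formulas. Our first theorem says that it can be almost as hard as possible for monotone circuits.

\begin{thm}\label{thm:support}
Let $g$ be a multilinear monotone polynomial with $m$ monomials, where $m$ is sufficiently large. Some linear combination $f$ of $(\log m)^{O(1)}$ sign changes of $g$ is monotone, has $(1-o(1))m$ monomials, and has the following property. Every monotone polynomial $h$ with $\mon(h)\subseteq\mon(f)$ satisfies
\[
C_+(h)=\Omega\big(|\mon(h)|/\log^{15}m\big).
\]
\end{thm}

The second theorem makes no assumption on the degree and changes the coefficients only slightly. Define the \emph{spread} $\rho(g)$ of a monotone polynomial as the sum of its coefficients divided by the largest one. When the coefficients are $0$ and $1$, this is the number of monomials.

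\begin{thm}\label{thm:robust}
Let $g=\sum_e g_ex^e$ be a monotone polynomial with $m\ge2$ monomials, and let $0<\eps\le1$. There is a real polynomial $f$ with $|f_e|\le g_e$ for every $e$ such that, for both signs,
\[
C(f)=O\Big(\frac{\log^9m}{\eps^2}\,C(g)\Big)
\qquad\text{and}\qquad
C_+(g\pm\eps f)=\Omega\Big(\frac{\eps^7}{\log^{16}m}\,\rho(g)\Big).
\]
If $g$ is multilinear, then $f$ can be taken to be a linear combination of $O(\eps^{-2}\log^9m)$ sign changes of $g$.
\end{thm}

The implied constants are absolute. Here are some consequences.

\begin{cor}\label{cor:main}
The following objects exist.
\begin{enumerate}
\item An $n$-variate multilinear polynomial, with all $2^n$ coefficients in $[\frac12,\frac32]$, that is a sum of $O(n^9)$ products of univariate affine forms and has monotone complexity $\Omega(2^n/n^{16})$.
\item For $1\le d\le n/2$, an $n$-variate monotone polynomial of degree $d$ with a circuit of size $n(d\log n)^{O(1)}$ and monotone complexity at least $\binom nd/(d\log n)^{O(1)}$.
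\item A univariate monotone polynomial of degree $D$ with a circuit of size $O(\log^{10}D)$ and monotone complexity $\Omega(D/\log^{16}D)$.
\item For every connected graph with $n$ vertices and $\tau$ spanning trees, a nonnegative reweighting of its spanning tree polynomial that has a circuit of size $n^{O(1)}$ and monotone complexity at least $\tau/n^{O(1)}$. For the complete graph this is $n^{n-O(1)}$.
\item A nonnegative $N\times N$ matrix with rank $(\log N)^{O(1)}$ and nonnegative rank at least $N/(\log N)^{O(1)}$.
\end{enumerate}
\end{cor}

In each case the lower bound matches the trivial upper bound up to a factor polylogarithmic in the number of possible monomials or entries. The last item sharpens the ratio $N^{1-o(1)}$ between nonnegative rank and rank obtained by Kwan, Sauermann and Zhao \cite{KSZ22}.

We turn to exponentially small $\eps$. Let $F_{n,2}=\prod_{i=1}^n(x_{i,0}+x_{i,1})$. The question from \cite{CDGM22} needs a normalization of $f$, since otherwise $\eps$ can be scaled away. We require the coefficients to lie in $[0,1]$.

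\begin{thm}\label{thm:profile}
For every sufficiently large $n$ there is a polynomial $f$ with coefficients in $[0,1]$, computed by a set-multilinear formula of depth five and size $n^{O(1)}$, such that for every $\eps\in(0,1]$ and both signs,
\[
2^{\Omega(u)}\le C_+(F_{n,2}\pm\eps f)\le n^{O(1)}\,2^{O(u)},
\qquad\text{where } u=\frac{n\log n}{\log(n/\eps)}.
\]
\end{thm}

For example, at $\eps=2^{-\sqrt{n\log n}}$ the complexity is $2^{\Theta(\sqrt{n\log n})}$. Measured against the number of variables, both parameters go beyond those proved in \cite{CDGM22} for the spanning tree polynomial. So $\eps$-sensitive bounds of that strength do not by themselves exclude even constant-depth set-multilinear formulas. The upper bound in Theorem~\ref{thm:profile} holds for every polynomial-size, constant-depth set-multilinear circuit in which no sum gate cancels by more than a polynomial factor (Lemma~\ref{lem:upper}). Our example is therefore extremal in this class.

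We sketch the ideas. Instead of cutting a monotone circuit at gates of balanced degree, we cut it as soon as a gate has $K$ monomials, or spread $K$, where $K$ is polylogarithmic in $m$. Each product obtained in this way either is tiny or has two factors of size at least $K$. If the coefficients of the target look random on every product of two sets of $K$ monomials, then the tiny products must do much of the work, and there must be nearly $m$ of them. Thus we need the coefficients to form a two-source disperser or extractor for very small entropy, under all partitions of the variables at once. To stay in $\VP$, we need them to be a sum of few characters as well.

These requirements turn out to be compatible over the reals. For Theorem~\ref{thm:support} we add up random signs indexed by a linear lossless expander, and square the sum. For Theorem~\ref{thm:robust} we add up random characters and use the restricted isometry property. For Theorem~\ref{thm:profile} we turn the extractor property into an $L^p\to L^q$ norm bound, which tensorizes.

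Our constructions are probabilistic, so the circuits are nonuniform, as the definition of $\VP$ allows. The hard polynomials do not have $0$-$1$ coefficients. We prove no new lower bound for circuits with subtraction.

\subsection*{Organization}

Section~\ref{sec:prelim} contains two decompositions of monotone circuits and the two results that we import. Theorem~\ref{thm:support} is proved in Section~\ref{sec:support}. Section~\ref{sec:transfer} derives Theorem~\ref{thm:robust} and Corollary~\ref{cor:main} from an extractor, which is constructed in Section~\ref{sec:extractor}. Theorem~\ref{thm:profile} is proved in Section~\ref{sec:profile}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Notation}

We write $\log$ for the binary logarithm and identify a monomial $x^e$ with its exponent vector $e$. A polynomial is \emph{monotone} if its coefficients are nonnegative. For $h=\sum_eh_ex^e$, put $\|h\|_1=\sum_e|h_e|$ and $\|h\|_\infty=\max_e|h_e|$. Thus $\rho(h)=\|h\|_1/\|h\|_\infty\le|\mon(h)|$, and we set $\rho(0)=0$. Monotone polynomials $a,b$ satisfy
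\begin{equation}\label{eq:norms}
\|ab\|_1=\|a\|_1\|b\|_1,\qquad \|ab\|_\infty\ge\|a\|_\infty\|b\|_\infty .
\end{equation}
Circuits have sum and product gates of fan-in two, and their leaves are variables or real constants. Size is the number of gates, including leaves. A circuit is monotone if all its constants are nonnegative. When we speak of constant depth, fan-in is unbounded and sum gates compute linear combinations.

\subsubsection*{Set-multilinear Polynomials}

We only need blocks $\{x_{i,0},x_{i,1}\}$ of two variables. A polynomial is \emph{set-multilinear on $I$} if each of its monomials has the form $\prod_{i\in I}x_{i,z_i}$. We identify such a polynomial with its coefficient function on $\{0,1\}^I$. The constant function $1$ is then $F_I=\prod_{i\in I}(x_{i,0}+x_{i,1})$.

In a \emph{set-multilinear circuit}, every gate $v$ computes a set-multilinear polynomial on some set $I(v)$. The children of a sum gate have equal sets, and the children of a product gate have disjoint sets. A monotone circuit for a nonzero set-multilinear polynomial has this form once we remove the gates that compute zero or do not feed the output. Indeed, each remaining gate has a nonzero monotone multiple all of whose monomials occur in the output.

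\subsubsection*{Structure of Monotone Circuits}

Suppose that a monotone circuit outputs $h$ and that its gate $v$ computes $a$. Let $H(y)$ be the output when $v$ is replaced by a new variable $y$. Then
\begin{equation}\label{eq:elim}
h=H(0)+ab,\qquad\text{where } b=\frac{H(y)-H(0)}{y}\bigg|_{y=a}\text{ is monotone.}
\end{equation}
To \emph{eliminate} $v$ is to record the product $ab$ and replace $v$ by the constant $0$.

For the number of monomials, the next lemma is essentially the argument of \cite{GS12}. We need it for the spread as well.

\begin{lemma}\label{lem:cut}
Let $\nu$ be either $|\mon(\cdot)|$ or $\rho$, and let $K\ge2$. If $C_+(h)=s$, then
\[
h=h_0+\sum_{t=1}^{s'}a_tb_t,\qquad s'\le s,
\]
where all the polynomials are monotone, $\nu(h_0)<K$, and $K\le\nu(a_t)\le K^2$.
\end{lemma}

\begin{proof}
Both measures are at most $1$ on leaves. On monotone polynomials both satisfy $\nu(a+b)\le\nu(a)+\nu(b)$ and $\nu(ab)\le\nu(a)\nu(b)$; for $\rho$ the second inequality follows from \eqref{eq:norms}.

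Visit the gates in topological order, and eliminate a gate if the polynomial it currently computes has $\nu\ge K$. When a gate is visited, its children have $\nu<K$, so the gate has $\nu\le\max(2K,K^2)=K^2$. At the end the output $h_0$ has $\nu<K$. The recorded products give the decomposition by \eqref{eq:elim}.
\end{proof}

The second decomposition is a simple form of depth reduction, in the spirit of \cite{VSBR83}.

\begin{lemma}\label{lem:pieces}
Let $h\ne0$ be set-multilinear on $d$ blocks with $C_+(h)\le s$, and let $\tau\ge2$. Then $h$ is a sum of at most $s^{2d/\tau}$ terms, each of which is a product of monotone set-multilinear polynomials on disjoint sets of at most $\tau$ blocks.
\end{lemma}

\begin{proof}
There is nothing to prove if $d\le\tau$. Otherwise take a monotone set-multilinear circuit for $h$. In topological order, eliminate each gate $v$ that has $|I(v)|>\tau/2$ and currently computes a nonzero polynomial. Such a gate is a product of two gates on at most $\tau/2$ blocks each, so $|I(v)|\le\tau$. The final output is zero. Hence $h$ is a sum of at most $s$ products $ab$ with $\tau/2<\deg a\le\tau$.

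We check that each $b$ has $C_+(b)\le s$. At the moment when $v$ is eliminated, call a gate \emph{upper} if it is $v$ or is reachable from $v$. The set of an upper gate contains $I(v)$, so a product gate has at most one upper child. Consequently $H(y)$ is affine in $y$, and $b$ is the coefficient of $y$. If $b\ne0$, it is computed by replacing $v$ with $1$ and deleting, at each upper sum gate, any input that is not upper. This does not increase the size.

Now repeat the process on each nonzero $b$. Every round lowers the degree by more than $\tau/2$, so there are at most $2d/\tau$ rounds.
\end{proof}

\subsubsection*{Lossless Expanders and Restricted Isometries}

\begin{theorem}[{\cite[Theorem 3.3]{GUV09}}]\label{thm:guv}
Identify $\F_Q^L$ with the polynomials of degree less than $L$ over $\F_Q$, and let $P$ be irreducible of degree $L$. For positive integers $\beta,t$, define $\Gamma:\F_Q^L\times\F_Q\to\F_Q^{t+1}$ by
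\[
\Gamma(\phi,y)=\big(y,\ \phi(y),\ (\phi^{\beta}\bmod P)(y),\ \dots,\ (\phi^{\beta^{t-1}}\bmod P)(y)\big).
\]
Then every $R\subseteq\F_Q^L$ with $|R|\le\beta^t$ satisfies
$|\Gamma(R\times\F_Q)|\ge\big(Q-(L-1)(\beta-1)t\big)|R|$.
\end{theorem}

If $Q$ and $\beta$ are powers of two, then for fixed $y$ the last $t$ coordinates are $\F_2$-linear in $\phi$. This was observed in \cite{Che10}.

The following is the upper half of the restricted isometry property for bounded orthonormal systems, which goes back to \cite{CT06,RV08}.

\begin{theorem}[{\cite[Theorem 12.31]{FR13}}]\label{thm:rip}
There is an absolute constant $C_0\ge100$ with the following property. Let $\chi_1,\dots,\chi_m$ be orthonormal complex functions on a probability space, with $|\chi_i|\le1$. Let $K\le m$, and draw $r\ge C_0K\ln^4m$ independent points $\omega_1,\dots,\omega_r$. With probability at least $1-m^{-\ln^3m}$, every $a\in\mathbb C^m$ with at most $K$ nonzero entries satisfies
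\[
\sum_{j=1}^r\Big|\sum_ia_i\chi_i(\omega_j)\Big|^2\le2r\sum_i|a_i|^2 .
\]
\end{theorem}

\section{Maximal Separation of VP and Monotone VP}\label{sec:support}

The construction in this section combines an expander with a random table, as in Siegel's hash functions \cite{Sie04}. We add the table entries over the integers, so that the result is a sum of few characters, and we use its zeros.

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $S=\mon(g)\subseteq\{0,1\}^n$. Let $L$ be the least power of two with $L\ge2\log m$, and put
\[
Q=L^6,\qquad K=L^5,\qquad D=10L^2 .
\]
Since $\binom m22^{-L}<1$, some linear map $\pi:\F_2^n\to\F_2^L$ is injective on $S$. Regard $\F_2^L$ as a subset of $\F_Q^L$, and take $\Gamma$ from Theorem~\ref{thm:guv} with $\beta=L$ and $t=10$. The \emph{neighbours} of $e\in\{0,1\}^n$ are the $Q$ distinct points $\Gamma(\pi(e),y)$. Every $R\subseteq S$ of size $K^2=L^{10}$ has at least $(Q-D)K^2$ neighbours.

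Choose $\sigma:\F_Q^{11}\to\{-1,1\}$ uniformly at random, and define
\[
p(e)=\sum_{y\in\F_Q}\sigma\big(\Gamma(\pi(e),y)\big),
\qquad
f=\sum_{e\in S}p(e)^2\,g_e\,x^e .
\]
Clearly $f$ is monotone.

\paragraph{Few sign changes.}
Each summand of $p$ is a function on $\F_Q^{10}$ composed with an $\F_2$-linear map. It is therefore a linear combination of at most $Q^{10}$ characters of $\F_2^n$. So $p^2$ is a linear combination of at most $Q^{22}=(\log m)^{O(1)}$ characters. Multiplying every coefficient $g_e$ by a character $\prod_i\xi_i^{e_i}$, where $\xi\in\{-1,1\}^n$, gives the sign change $g(\xi_1x_1,\dots,\xi_nx_n)$. Hence $f$ has the required form.

\paragraph{Many monomials.}
For each $e$, the value $p(e)$ is a sum of $Q$ independent signs, so it is zero with probability at most $1/\sqrt Q=L^{-3}$. By Markov's inequality, $|\mon(f)|\ge(1-2L^{-3})m$ with probability at least $1/2$.

\paragraph{No rectangles.}
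Call $R\subseteq S$ a \emph{rectangle} if $R=A+B$ for two sets $A,B$ of $K$ exponent vectors each, where addition is over the integers. Since $g$ is multilinear, no variable occurs in both $A$ and $B$. Hence $|R|=K^2$. A rectangle is determined by one row and one column, because
\[
a+b=(a+b_0)+(a_0+b)-(a_0+b_0).
\]
So there are at most $m^{2K}\le2^{L^6}$ rectangles.

Fix a rectangle $R$. Call a neighbour of $R$ \emph{private} if it is adjacent to exactly one point of $R$. There are $QK^2$ edges leaving $R$ and at least $(Q-D)K^2$ neighbours. Therefore at least $(Q-2D)K^2$ neighbours are private, and at most $2DK^2$ edges go to other neighbours. It follows that at least half of the points of $R$ have at most $4D$ non-private neighbours. Call these points \emph{good}.

Condition on all values of $\sigma$ outside the private neighbours. Let $e$ be good, with $k$ non-private neighbours. For large $m$ we have $k\le4D\le\sqrt Q$. Now $p(e)$ is a fixed integer $w$ plus a sum of $Q-k\ge Q/2$ independent signs. Here $|w|\le\sqrt Q$, and $w\equiv k\equiv Q-k\pmod 2$ because $Q$ is even. By Stirling's formula, $p(e)=0$ with probability at least $c/\sqrt Q$, for an absolute constant $c>0$. Different points have disjoint sets of private neighbours, so these events are independent. Thus
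\[
\Pr[\,p\text{ has no zero in }R\,]\le\big(1-c/\sqrt Q\big)^{K^2/2}\le\exp(-cL^7/2).
\]
By the union bound, $\mon(f)$ contains no rectangle with probability $1-o(1)$. Fix $\sigma$ for which this holds and $|\mon(f)|\ge(1-2L^{-3})m$.

\paragraph{The lower bound.}
Let $\mon(h)\subseteq\mon(f)$ and $s=C_+(h)$. Apply Lemma~\ref{lem:cut} with $\nu=|\mon(\cdot)|$. Each $a_t$ has between $K$ and $K^2$ monomials, and $\mon(a_t)+\mon(b_t)\subseteq\mon(f)$. As there is no rectangle, $b_t$ has fewer than $K$ monomials. Therefore
\[
|\mon(h)|\le K+sK^3\le2sL^{15}.\qedhere
\]
\end{proof}

\section{Extractors Imply Maximal $\eps$-Sensitive Bounds}\label{sec:transfer}

As in \cite{RY11,CDM21,CDGM22}, we test a polynomial against a linear measure. For $\psi:\mon(g)\to[-1,1]$ and a polynomial $h$ with $\mon(h)\subseteq\mon(g)$, let
\[
\M_\psi(h)=\sum_e\psi(e)h_e .
\]
Discrepancy bounds the measure of a balanced product in absolute terms. We bound the measure of a product relative to its own mass, and we do so even when both factors are very small.

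\begin{definition}
A function $\psi:\mon(g)\to[-1,1]$ is a \emph{$(K,\gamma)$-extractor for $g$} if
$|\M_\psi(ab)|\le\gamma\|ab\|_1$
for all monotone $a,b$ with $\mon(ab)\subseteq\mon(g)$ and $\rho(a),\rho(b)\ge K$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $K\ge2$ and let $\psi$ be a $(K,\gamma)$-extractor for $g$. Every nonzero monotone $h$ with $\mon(h)\subseteq\mon(g)$ satisfies
\[
C_+(h)\ge\frac{|\M_\psi(h)|-\gamma\|h\|_1}{2K^3\|h\|_\infty}.
\]
\end{lemma}

\begin{proof}
Let $s=C_+(h)$ and apply Lemma~\ref{lem:cut} with $\nu=\rho$. The products with $\rho(b_t)\ge K$ contribute at most $\gamma\sum_t\|a_tb_t\|_1\le\gamma\|h\|_1$ to $|\M_\psi(h)|$. By \eqref{eq:norms}, each of the other products contributes at most
\[
\|a_t\|_1\|b_t\|_1\le K^3\|a_t\|_\infty\|b_t\|_\infty\le K^3\|a_tb_t\|_\infty\le K^3\|h\|_\infty .
\]
Finally $h_0$ contributes at most $K\|h\|_\infty$. Hence $|\M_\psi(h)|\le\gamma\|h\|_1+2sK^3\|h\|_\infty$.
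\end{proof}

We need an extractor that is far from zero and is a sum of few characters. Let $\mathbb T$ be the complex unit circle, and write $\omega^e=\prod_i\omega_i^{e_i}$.

\begin{lemma}\label{lem:extractor}
Let $g$ be an $n$-variate monotone polynomial with $m\ge100$ monomials. Let $L\ge\ln m$ and $0<\gamma\le1$, and put
\[
\Lambda=\lceil C_0L^4\rceil,\qquad
K=\Big\lceil\frac{\Lambda}{L\gamma^2}\Big\rceil,\qquad
r=\Lambda K,\qquad Z=2\sqrt{rL}.
\]
If $K\le\rho(g)$, then there are $\zeta_1,\dots,\zeta_r\in\mathbb T$ and $\omega_1,\dots,\omega_r\in\mathbb T^n$ such that
\[
\psi(e)=\frac1Z\sum_{j=1}^r\re\big(\zeta_j\,\omega_j^e\big)
\]
is a $(K,\gamma)$-extractor for $g$, and
\begin{equation}\label{eq:moments}
\Big|\sum_eg_e\psi(e)\Big|\le\gamma\|g\|_1,
\qquad
\sum_eg_e\psi(e)^2\ge\frac{\|g\|_1}{16L}.
\end{equation}
If $g$ is multilinear, then $\mathbb T$ may be replaced by $\{-1,1\}$.
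\end{lemma}

The lemma is proved in the next section. We first use it.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Take $L=\ln m$ and $\gamma=\eps/(64L)$, so that $K=O(L^5/\eps^2)$ and $r=O(L^9/\eps^2)$. If $m<100$ or $\rho(g)<K$, then $\eps^7\rho(g)/\log^{16}m=O(1)$, and $f=0$ will do.

Otherwise take $\psi$ from Lemma~\ref{lem:extractor} and set
\[
f=\sum_e\psi(e)g_ex^e
=\frac1Z\sum_{j=1}^r\re\big(\zeta_j\,g(\omega_{j,1}x_1,\dots,\omega_{j,n}x_n)\big),
\]
where real parts are taken coefficientwise. Then $|f_e|\le g_e$. Computing real and imaginary parts separately at each gate gives $C(f)=O(rC(g))$. In the multilinear case, $f$ is a linear combination of $r$ sign changes of $g$.

The polynomial $h=g\pm\eps f$ is monotone, with $\|h\|_1\le2\|g\|_1$ and $\|h\|_\infty\le2\|g\|_\infty$. By \eqref{eq:moments},
\[
|\M_\psi(h)|\ge\Big(\frac{\eps}{16L}-\gamma\Big)\|g\|_1=3\gamma\|g\|_1 .
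\]
Lemma~\ref{lem:transfer} now gives $C_+(h)\ge\gamma\rho(g)/(4K^3)=\Omega(\eps^7\rho(g)/L^{16})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first three items take $g+f/2$ from Theorem~\ref{thm:robust}. Choose $g$ to be $\prod_i(1+x_i)$, the elementary symmetric polynomial of degree $d$, and $1+x+\dots+x^D$, respectively. The last two have circuits of size $O(nd)$ and $O(\log D)$.

For the fourth item do the same with the spanning tree polynomial. It has a polynomial-size circuit by the matrix-tree theorem, and $\log\tau\le n\log n$.

For the fifth, apply Theorem~\ref{thm:support} to $g=(x_1+\dots+x_N)(y_1+\dots+y_N)$. Every sign change of $g$ has a coefficient matrix of rank one, so the matrix of $f$ has rank $(\log N)^{O(1)}$. A nonnegative factorization of this matrix with $k$ terms gives a monotone circuit of size $O(kN)$. Hence $k=\Omega(N/\log^{15}N)$.
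\end{proof}

\begin{remark}
The number $r$ of sign changes cannot be made much smaller. Let $g=\prod_i(1+x_i)$. The coefficients of a combination of $r$ sign changes depend on only $r$ parities. If they are nonnegative, the combination has monotone size $O(n2^r)$. So we need $r\ge(1-o(1))\log m$ in Theorem~\ref{thm:support}.

If the coefficients of such a combination $f$ lie in $[-1,1]$, then by Parseval's identity the absolute values of its weights sum to at most $\sqrt r$. For $\eps\le r^{-1/2}$, the polynomial $g\pm\eps f$ is then a nonnegative combination of $g$ and $r$ parity indicators, and has monotone size $O(rn)$. This accounts for the factor $\eps^{-2}$ in Theorem~\ref{thm:robust}.
\end{remark}

\section{An Extractor with Few Characters}\label{sec:extractor}

\begin{proof}[Proof of Lemma~\ref{lem:extractor}]
Choose all $\zeta_j$ and $\omega_j$ independently and uniformly, using $\{-1,1\}$ in place of $\mathbb T$ if $g$ is multilinear. In either case the functions $\omega\mapsto\omega^e$, for $e\in\mon(g)$, are orthonormal and have modulus one. Put $p=Z\psi$. Our parameters satisfy
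\begin{equation}\label{eq:gamma}
\frac{2\Lambda}{Z}=\sqrt{\frac{\Lambda}{KL}}\le\gamma .
\end{equation}

\paragraph{Boundedness.}
Each $p(e)$ is a sum of $r$ independent variables of mean zero with values in $[-1,1]$. Hoeffding's inequality gives $\Pr[|p(e)|>Z]\le2\exp(-2L)\le2/m^2$. So $|\psi|\le1$ on $\mon(g)$, except with probability $2/m$.

\paragraph{Products.}
Suppose that the conclusion of Theorem~\ref{thm:rip} holds. Let $a,b$ be monotone, with $\mon(ab)\subseteq\mon(g)$ and $\rho(a),\rho(b)\ge K$. Scale them so that $\|a\|_1=\|b\|_1=1$.

Multiplying $a$ by a monomial of $b$ moves its support into $\mon(g)$ and does not change any $|a(\omega_j)|$. The resulting coefficient vector is a probability vector with entries at most $1/K$. It is therefore a convex combination of uniform distributions on $K$-element subsets of $\mon(g)$. Each of these has squared Euclidean norm $1/K$. By Theorem~\ref{thm:rip} and convexity,
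\[
\sum_j|a(\omega_j)|^2\le\frac{2r}K=2\Lambda .
\]
The same holds for $b$. By Cauchy--Schwarz and \eqref{eq:gamma},
\[
|\M_\psi(ab)|=\frac1Z\Big|\re\sum_j\zeta_j\,a(\omega_j)b(\omega_j)\Big|\le\frac{2\Lambda}Z\le\gamma .
\]

\paragraph{First moment.}
We have $\sum_eg_ep(e)=\sum_j\re(\zeta_jg(\omega_j))$. The summands are independent and have mean zero. Each has variance at most $\sum_eg_e^2\le\|g\|_1^2/\rho(g)\le\|g\|_1^2/K$, so the total variance is at most $\Lambda\|g\|_1^2$. By Chebyshev's inequality, the sum exceeds $2\Lambda\|g\|_1$ in absolute value with probability at most $1/(4\Lambda)$. Outside this event, \eqref{eq:gamma} gives the first inequality in \eqref{eq:moments}.

\paragraph{Second moment.}
For fixed $e$, the summands of $p(e)$ are independent copies of $Y=\re\zeta_1$. The number $v=\E Y^2$ is $\frac12$ or $1$, and in both cases $\E Y^4\le3v^2$. So $\E\,p(e)^2=rv$ and $\E\,p(e)^4\le3r^2v^2$. Let $X=\sum_eg_ep(e)^2/\|g\|_1$. Then $\E X=rv$, and $\E X^2\le3r^2v^2$ by Jensen's inequality. By the Paley--Zygmund inequality, $X\ge rv/2\ge r/4$ with probability at least $1/12$. Since $Z^2=4rL$, this gives the second inequality in \eqref{eq:moments}.

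\medskip
The first three steps fail with total probability at most $2/m+m^{-\ln^3m}+1/(4\Lambda)<1/12$. So some choice satisfies all four.
\end{proof}

\section{$\eps$-Sensitive Complexity of a Set-multilinear Formula}\label{sec:profile}

Throughout this section $n$ is sufficiently large, and expectations over Boolean cubes are uniform.

For $224\log n\le\ell\le n$, apply Lemma~\ref{lem:extractor} to $g=F_{\ell,2}$ with $L=n$ and $\gamma=n^{-8}$. This is allowed, since $K=O(n^{19})\le n^{20}\le2^\ell$. We obtain a $(K,\gamma)$-extractor $\psi_\ell:\{0,1\}^\ell\to[-1,1]$ with
\begin{equation}\label{eq:gadget}
|\E\psi_\ell|\le n^{-8},\qquad \E\psi_\ell^2\ge\frac1{16n}.
\end{equation}
As a polynomial, $\psi_\ell$ is a sum of $r=n^{O(1)}$ terms $\pm Z^{-1}\prod_i(\pm x_{i,0}\pm x_{i,1})$. Let
\[
\Psi_{k,\ell}(z^{(1)},\dots,z^{(k)})=\prod_{i=1}^k\psi_\ell(z^{(i)})
\]
be the product of $k$ copies on disjoint \emph{groups} of $\ell$ blocks. The lower bound in Theorem~\ref{thm:profile} comes from the next lemma.

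\begin{lemma}\label{lem:lower}
If $k\ge1$ and $n^{-k}\le\eta\le1$, then every positive multiple of $F_{k\ell,2}\pm\eta\Psi_{k,\ell}$ has monotone complexity at least $2^{\ell/1792}$.
\end{lemma}

For the upper bound, consider set-multilinear circuits of unbounded fan-in whose leaves are variables. Say that a sum gate $g=\sum_i\alpha_ig_i$ has \emph{cancellation at most $B$} if
\[
\sum_i|\alpha_i|\,\|g_i\|_\infty\le B\|g\|_\infty .
\]
This is a variant of the non-cancelling condition of Raz and Yehudayoff \cite{RY11}.

\begin{lemma}\label{lem:upper}
Let $f$ be set-multilinear on $n$ blocks with $\|f\|_\infty\le1$. Suppose that $f$ has a set-multilinear circuit with $w$ wires, at most $\Delta$ sum gates on any path, and cancellation at most $B\ge1$ at each sum gate. Then for every real $\lambda\ge1$ and $0<\eps\le B^{-\Delta n/\lambda}$,
\[
C_+(F_{n,2}\pm\eps f)=O(w2^\lambda+n).
\]
\end{lemma}

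We deduce the theorem from the two lemmas and then prove them.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Put $\ell_k=\lfloor n/(2k)\rfloor$, and call $k\ge1$ \emph{admissible} if $\ell_k\ge224\log n$. Define $\varphi:\{0,1\}^n\to[-1,1]$ as follows. Read the first $\lceil\log n\rceil$ bits as an integer $k\ge0$. If $k$ is admissible, apply $\Psi_{k,\ell_k}$ to the last $k\ell_k$ bits. Otherwise let $\varphi$ be $0$. Set $f=(F_{n,2}+\varphi)/2$, so that the coefficients of $f$ lie in $[0,1]$.

The term of $\varphi$ for a given $k$ is a product of a monomial that selects $k$, of $k$ copies of $\psi_{\ell_k}$, and of the forms $x_{i,0}+x_{i,1}$ for the unused blocks. So $f$ has a set-multilinear $\Sigma\Pi\Sigma\Pi\Sigma$ formula of size $n^{O(1)}$.

\paragraph{Lower bound.}
Let $k=\lceil n/u\rceil$. Since $n/u=\log(n/\eps)/\log n\ge1$, we have $n^{-k}\le\eps/n$ and $\ell_k\ge u/4-1$. If $k$ is not admissible, then $u=O(\log n)$. The bound is then trivial, because $F_{n,2}\pm\eps f$ is nonzero and involves at least $n$ variables.

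If $k$ is admissible, substitute zeros and ones that select $k$ and fix the unused blocks. This turns a monotone circuit for $F_{n,2}\pm\eps f$ into one for
\[
(1\pm\eps/2)\big(F_{k\ell_k,2}\pm\eta\Psi_{k,\ell_k}\big),
\qquad \eta=\frac{\eps}{2\pm\eps}\in[\eps/3,\,1].
\]
By Lemma~\ref{lem:lower}, its size is $2^{\Omega(\ell_k)}=2^{\Omega(u)}$.

\paragraph{Upper bound.}
If $\eps>1/n$, then $u>n/2$ and brute force suffices. Suppose that $\eps\le1/n$. The linear forms in our formula have cancellation $2$. A gate computing $\psi_\ell$ has cancellation at most $4r\sqrt n$, because $\|\psi_\ell\|_\infty\ge1/(4\sqrt n)$ by \eqref{eq:gadget}. The output gate has cancellation at most $n$, because $\|f\|_\infty\ge1/2$. So Lemma~\ref{lem:upper} applies with $\Delta=3$, with $B=n^{O(1)}$, and with
\[
\lambda=\max\Big\{1,\ \frac{3n\log B}{\log(1/\eps)}\Big\}\le1+O(u).\qedhere
\]
\end{proof}

\subsection{From Extractors to a Norm that Tensorizes}

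Fix $\ell$. Put $q=\ell/(112\log n)\ge2$, and let $1/p+1/q=1$, so that $p\le q$. We write $\|a\|_{L^p}=(\E|a|^p)^{1/p}$. For a function $\theta$ on $\{0,1\}^A\times\{0,1\}^{A'}$, let $N_{A,A'}(\theta)$ be the least number such that
\[
|\E[\theta\,a\,b]|\le N_{A,A'}(\theta)\,\|a\|_{L^p}\|b\|_{L^p}
\]
for all real functions $a$ on $\{0,1\}^A$ and $b$ on $\{0,1\}^{A'}$. A partition $(A,A')$ \emph{splits} a group if each side contains at least $\ell/4$ of its blocks.

\begin{lemma}\label{lem:norm}
If a partition $(A,A')$ of the $k\ell$ blocks splits $j$ groups, then $N_{A,A'}(\Psi_{k,\ell})\le(4\gamma)^j$.
\end{lemma}

\begin{proof}
First let $k=1$. Since $|\psi_\ell|\le1$, the norm is at most $1$ for every partition. Suppose that the group is split, and let $a,b\ge0$. If both have spread at least $K$, the extractor property gives
\[
|\E[\psi_\ell\,ab]|\le\gamma\,\E a\,\E b\le\gamma\|a\|_{L^p}\|b\|_{L^p}.
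\]
If $\rho(a)<K$, then
\[
\E a\le K2^{-|A|}\|a\|_\infty\le K2^{-|A|/q}\|a\|_{L^p}\le n^{20}n^{-28}\|a\|_{L^p}=\gamma\|a\|_{L^p}.
\]
The same bound then follows from $|\E[\psi_\ell\,ab]|\le\E a\,\E b$. The case $\rho(b)<K$ is symmetric. Separating positive and negative parts of arbitrary $a,b$ gives $N_{A,A'}(\psi_\ell)\le4\gamma$.

For general $k$ we use the tensorization argument familiar from hypercontractivity. By duality, $N_{A,A'}(\theta)$ is the $L^p\to L^q$ norm of the operator with kernel $\theta$. For $i=1,2$, let $T_i$ have norm $N_i$ and take functions of $y_i$ to functions of $z_i$. Then
\[
\|(T_1\otimes T_2)a\|_{L^q}
\le N_1\big\|\,\|T_2a\|_{L^p(y_1)}\big\|_{L^q(z_2)}
\le N_1\big\|\,\|T_2a\|_{L^q(z_2)}\big\|_{L^p(y_1)}
\le N_1N_2\|a\|_{L^p}.
\]
The middle step is Minkowski's inequality, which applies because $p\le q$. The kernel $\Psi_{k,\ell}$ is the tensor product of the kernels of the $k$ groups, so the lemma follows by induction.
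\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Write $\Psi=\Psi_{k,\ell}$ and $h=1\pm\eta\Psi$. Suppose that a positive multiple of $h$ has a monotone circuit of size $s$. By Lemma~\ref{lem:pieces} with $\tau=\ell/8$, we can write $h=h_1+\dots+h_S$ with $S\le s^{16k}$. Each $h_t$ is a product of nonnegative factors on disjoint sets of at most $\ell/8$ blocks.

Fix $t$, and send each factor of $h_t$ to one of two sides, independently and uniformly. In any given group, the number of blocks sent to the first side has mean $\ell/2$ and variance at most $\tau\ell/4=\ell^2/32$. By Chebyshev's inequality, the group is split with probability at least $1/2$. So we can write $h_t=a_tb_t$ across a partition that splits at least $k/2$ groups. Lemma~\ref{lem:norm} gives
\[
|\E[\Psi h_t]|\le(4\gamma)^{k/2}\|a_t\|_{L^p}\|b_t\|_{L^p}=(2n^{-4})^k\|h_t\|_{L^p}.
\]
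The functions $h_t$ are nonnegative, so $\sum_th_t^p\le h^p\le2^p$ pointwise. By H\"older's inequality,
\[
\sum_t\|h_t\|_{L^p}\le S^{1/q}\Big(\sum_t\E h_t^p\Big)^{1/p}\le2S^{1/q}.
\]
Therefore $|\E[\Psi h]|\le2(2n^{-4})^kS^{1/q}$. On the other hand, \eqref{eq:gadget} gives
\[
|\E[\Psi h]|\ge\eta\,(16n)^{-k}-n^{-8k}\ge\tfrac12(16n^2)^{-k}.
\]
Comparing the two bounds, we get $S^{1/q}\ge\frac14(n^2/32)^k\ge n^k$. Hence
\[
s^{16k}\ge S\ge n^{kq}=2^{k\ell/112},
\]
which gives $s\ge2^{\ell/1792}$.
\end{proof}

\subsection{The Upper Bound}

We follow the idea of Hrube\v{s}' simulation \cite{Hru20}, but compute the gates of low degree by brute force.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For each gate $g$, we define a number $\mu(g)\ge0$ and compute both polynomials $g^\pm=\mu(g)F_{I(g)}\pm g$ monotonically.

If $|I(g)|\le\lambda$, put $\mu(g)=\|g\|_\infty$ and compute $g^\pm$ by brute force, in size $O(2^\lambda)$.

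If $|I(g)|>\lambda$ and $g=\sum_i\alpha_ig_i$, put $\mu(g)=\sum_i|\alpha_i|\mu(g_i)$. Each of $g^+$ and $g^-$ is then a nonnegative combination of the polynomials $g_i^\pm$.

If $|I(g)|>\lambda$ and $g=\prod_ig_i$, put $\mu(g)=\prod_i\mu(g_i)$. Multiply the factors one at a time, using
\[
(ab)^+=\tfrac12\big(a^+b^++a^-b^-\big),\qquad
(ab)^-=\tfrac12\big(a^+b^-+a^-b^+\big).
\]
The total size is $O(w2^\lambda)$.

Let $\delta(g)$ be the largest number of sum gates on a path ending at $g$. We claim that
\[
\mu(g)\le B^{\delta(g)|I(g)|/\lambda}\,\|g\|_\infty .
\]
This is clear if $|I(g)|\le\lambda$. At a product gate, the norms multiply and the degrees add. At a sum gate with $|I(g)|>\lambda$, we lose one factor of $B$, while the exponent grows by at least $|I(g)|/\lambda>1$. The claim follows by induction.

In particular $\eps\mu(f)\le1$, and
\[
F_{n,2}\pm\eps f=\big(1-\eps\mu(f)\big)F_{n,2}+\eps f^\pm
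\]
has a monotone circuit of the required size.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Can a polynomial-size circuit for a monotone multilinear polynomial of monotone complexity $2^{n-o(n)}$ be constructed in deterministic polynomial time? For $g=\prod_i(1+x_i)$, the only random object in Section~\ref{sec:support} is the table $\sigma$.

\item Do Theorem~\ref{thm:profile} and the first item of Corollary~\ref{cor:main} have analogues with $0$-$1$ coefficients? Our extractors have low rank across every partition. A Boolean function with both properties would contradict the log-rank conjecture, so a different construction seems necessary.

\item Does Lemma~\ref{lem:upper} extend to all set-multilinear circuits of size $s$, giving monotone size $s^{O(1)}2^{O(\lambda)}$ at $\eps=s^{-O(n/\lambda)}$? If so, a monotone lower bound of $2^{n^a}$ at $\eps=2^{-n^b}$, with $a>0$ and $a+b>1$, would give an exponential lower bound for set-multilinear circuits. Theorem~\ref{thm:profile} shows that $a+b=1$ is not enough.
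\end{itemize}

\end{document}
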